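\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{eje}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}

\title[Birkhoff spectra of countable Markov maps]{A short proof of the variational principle for Birkhoff spectra of countable Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Iommi and Jordan. For an expanding interval map with countably many branches, their theorem expresses the Hausdorff dimension of a level set of Birkhoff averages as a supremum over invariant measures. We obtain both inequalities from one construction: a family of Bernoulli measures on finitely many words, in which the intermediate value theorem selects a measure with exactly the required average. The proof uses no thermodynamic formalism, no approximation of invariant measures by ergodic ones, and no continuity of the spectrum.
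\end{abstract}

\maketitle

\section{Introduction}
For an expanding map, the points with a prescribed Birkhoff average usually form a fractal set, and one expects its dimension to be determined by the invariant measures with that average. When the map has infinitely many branches, the potentials may be unbounded and the space of invariant measures is not compact. Iommi and Jordan \cite{ij} showed that the expected formula still holds. The purpose of this paper is to give an elementary proof of their theorem.

The maps in question are the expanding-Markov-Renyi (EMR) maps of Pollicott and Weiss \cite{pw}.

\begin{defi}\label{maps}
Let $I_1,I_2,\dots$ be closed subintervals of $[0,1]$ with disjoint interiors, whose endpoints accumulate only at $0$. A map $T:\bigcup_i I_i\to[0,1]$ is \emph{EMR} if the following hold.
\begin{enumerate}
\item $T$ is of class $C^2$ in the interior of each $I_i$.
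\item For some $\xi>1$ and $N\in\N$ we have $|(T^n)'|>\xi^n$, wherever this is defined, for all $n\geq N$.
\item $T$ is Markov and is coded by the full shift on $\N$: each branch $T_i$ is monotone on $I_i$ and its image contains every $I_j$.
\item For some $K>0$ we have $|T''(t_1)|\leq K|T'(t_2)||T'(t_3)|$ whenever $t_1,t_2,t_3$ lie in the same $I_i$.
\end{enumerate}
The \emph{repeller} $\Lambda$ consists of the points at which all iterates of $T$ are defined.
\end{defi}

\begin{eje}
The model case is the Gauss map $t\mapsto 1/t \bmod 1$, with $I_i=[1/(i+1),1/i]$.
\end{eje}

For a potential $\phi:\Lambda\to\R$ and $\alpha\in\R$, put
\[
J(\alpha):=\Big\{t\in\Lambda:\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\phi(T^it)=\alpha\Big\},\qquad b(\alpha):=\dim_H J(\alpha),
\]
and let $\alpha_M:=\sup\{\alpha:J(\alpha)\neq\emptyset\}$. We write $\mathcal M_T$ for the set of $T$-invariant probability measures, $h(\mu)$ for the entropy and $\lambda(\mu)=\int\log|T'|\,d\mu$ for the Lyapunov exponent.

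For finitely many branches, variational formulae for $b(\alpha)$ are due to Barreira and Saussol \cite{bs}, Feng, Lau and Wu \cite{flw} and Olsen \cite{ol}. Johansson, Jordan, \"Oberg and Pollicott \cite{jjop} allowed parabolic points. For countably many branches, the result we prove is the following. The class $\mathcal R$ is defined in Subsection \ref{symbolic}.

\begin{teo}[Iommi and Jordan {\cite[Theorem 1.1]{ij}}]\label{main}
If $T$ is an EMR map, $\phi\in\mathcal R$ and $-\infty<\alpha<\alpha_M$, then
\[
b(\alpha)=F(\alpha):=\sup\left\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\mathcal M_T,\ \int\phi\,d\mu=\alpha,\ \lambda(\mu)<\infty\right\}.
\]
\end{teo}

Earlier proofs treat the two inequalities by separate constructions. In \cite{ij}, the lower bound comes from approximating an invariant measure by measures on finite subsystems and then, using \cite{jjop}, by ergodic ones, always keeping the integral of $\phi$ fixed. The upper bound comes from covers, from which one builds measures with integral close to $\alpha$, and from the continuity of $F$. Fan, Jordan, Liao and Rams \cite{fjlr} and Jaerisch and Takahasi \cite{jt} prove more general formulae, for countably many potentials. Their lower bounds rest on concatenating longer and longer orbit segments, typical for a sequence of measures.

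The argument closest to ours is in a second paper of Iommi and Jordan \cite[Section 4]{ij2}, for locally H\"older potentials. There the lower bound is obtained by minimising in $q$ the pressure of
\begin{equation}\label{family}
q(\phi-\alpha)-s\log|T'|
\end{equation}
on a finite subsystem and taking the equilibrium state at the minimum. This uses the variational principle for the pressure, its approximation by finite subsystems, its analyticity and a result from ergodic optimisation. The upper bound again requires the covering construction and the continuity of $F$.

Our proof runs as follows. Let $D$ be the supremum of $h/\lambda$ over the Bernoulli measures on finitely many words for which $\phi$ has integral $\alpha$. It is easy to see that $D\leq b(\alpha)$ and $D\leq F(\alpha)$. Now weight each word by the exponential of the smallest Birkhoff sum of \eqref{family} on its cylinder, with $s=D$. On a large finite set of words, some $q$ makes the normalised weights have average exactly $\alpha$. The definition of $D$ then forces the total weight to be at most $1$, with no error term. A limit point of these values of $q$ works for all finite sets of words at once. This one inequality, Proposition \ref{key}, bounds both the covering sums of $J(\alpha)$ and the entropy of every invariant measure. Hence $b(\alpha)\leq D$ and $F(\alpha)\leq D$.

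Several ingredients are borrowed. The family \eqref{family}, with $q$ chosen to produce the right average, appears in \cite{bs}, \cite[Section 4]{ij} and \cite{ij2}; see also Climenhaga \cite{cl}. It is a form of the exponential tilting used in large deviations. Bernoulli measures on words are used in \cite{jjop,ij,fjlr}, and in \cite{jjop} their weights are varied to adjust an average. Lemmas \ref{distortion} and \ref{lower} are standard. What we add is the direct proof of Proposition \ref{key} and its use for both inequalities. We quote only Birkhoff's ergodic theorem, basic properties of entropy and the mass distribution principle.

Section \ref{st} fixes the notation, and Theorem \ref{main} is proved in Section \ref{vp}.

\section{Symbolic model and Bernoulli measures}\label{st}

\subsection{The full shift}
Let $\sigma$ be the shift on $\Sigma=\N^{\N}$. For a word $w\in\N^n$ we write $|w|=n$, and $[w]$ for the set of sequences beginning with $w$. For $x\in\Sigma$ let $x|n=x_1\cdots x_n$. Given $f:\Sigma\to\R$, put
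\[
S_nf=\sum_{i=0}^{n-1}f\circ\sigma^i,\qquad V_n(f)=\sup\{|f(x)-f(y)|:x|n=y|n\}.
\]
The function $f$ has \emph{summable variations} if $\sum_{n\geq2}V_n(f)<\infty$. In that case $f$ is bounded on every cylinder of length two. We allow $V_1(f)=\infty$.

For a $\sigma$-invariant probability measure $\mu$, let $H_n(\mu)=-\sum_{|w|=n}\mu[w]\log\mu[w]$. If these numbers are finite, the Kolmogorov--Sinai theorem gives $h(\mu)=\lim_n H_n(\mu)/n$.

\subsection{Symbolic model}\label{symbolic}
Let $\Delta$ be the smallest closed interval containing all the $I_i$. For $w\in\N^n$ put $I_w=T_{w_1}^{-1}\circ\dots\circ T_{w_n}^{-1}(\Delta)$. For fixed $n$ these intervals have disjoint interiors, so $\sum_{|w|=n}|I_w|\leq1$. The mean value theorem and condition (2) give
\begin{equation}\label{diam}
|I_w|\leq\xi^{N-|w|}.
\end{equation}
The coding map $\pi$ sends $x\in\Sigma$ to the point of $\bigcap_nI_{x|n}$. As in \cite[Subsection 2.2]{ij}, we use $\pi$ to identify $T$ with $\sigma$, and $\mathcal M_T$ with the $\sigma$-invariant probability measures. The coding is ambiguous at only countably many points, which do not affect Hausdorff dimension. We write $\ell=\log|T'|\circ\pi$.

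\begin{defi}
A potential $\phi:\Lambda\to\R$ belongs to $\mathcal R$ if it is negative, $\phi\circ\pi$ has summable variations, and $\phi(t)\to-\infty$ as $t\to0$.
\end{defi}

The intervals $I_j$ shrink to $0$, so every $\phi\in\mathcal R$ satisfies
\begin{equation}\label{infinity}
\sup_{[j]}\phi\circ\pi\to-\infty\quad\text{as }j\to\infty.
\end{equation}

\begin{lema}\label{distortion}
The function $\ell$ has summable variations, and there is $C>0$ such that for all $x\in\Sigma$ and $n\geq1$,
\[
\big|\log|I_{x|n}|+S_n\ell(x)\big|\leq C\qquad\text{and}\qquad S_n\ell(x)\geq n\log\xi-C.
\]
In particular $\ell$ is bounded below, and $\lambda(\mu)\geq\log\xi$ for all $\mu\in\mathcal M_T$.
\end{lema}

\begin{proof}
By condition (4), each function $\log|T_i'|\circ T_i^{-1}$ is $K$-Lipschitz. By \eqref{diam}, $\log|T'|$ therefore oscillates by at most $K\xi^{N+1-n}$ on $I_w$ when $|w|=n$. Summing along orbits, the oscillation of $\log|(T^n)'|$ on $I_w$ is bounded independently of $n$ and $w$. Since $|(T^n)'|=|\Delta|/|I_w|$ at some point of $I_w$, the first inequality follows. The second follows from the first and \eqref{diam}, after enlarging $C$.
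\end{proof}

To allow for an infinite first variation, we will place the symbol $1$ at both ends of a word. The next lemma says that this is harmless on the sets
\[
G_{m,n}:=\{x\in\Sigma:x_1\leq m\text{ and }x_n\leq m\}.
\]

\begin{lema}\label{ends}
\leavevmode
\begin{enumerate}
\item If $f$ has summable variations and $m\in\N$, there is a constant $C_m$ such that $|S_{n+1}f(y)-S_{n-1}f(x)|\leq C_m$ for all $n\geq2$, $x\in G_{m,n}$ and $y\in[1x_1\cdots x_n1]$.
\item If $\phi\in\mathcal R$ and $S_n(\phi\circ\pi)(x)/n$ has a finite limit, there is $m$ such that $x\in G_{m,n}$ for infinitely many $n$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Write $S_{n+1}f(y)=f(y)+S_{n-1}f(\sigma y)+f(\sigma^ny)$. The middle term differs from $S_{n-1}f(x)$ by at most $\sum_{k\geq2}V_k(f)$. The other two are values of $f$ on the cylinders $[1i]$ and $[i1]$ with $i\leq m$, where $f$ is bounded.

(2) Otherwise $x_n\to\infty$, and the averages tend to $-\infty$ by \eqref{infinity}.
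\end{proof}

\subsection{Bernoulli measures on words}
Let $A\subset\N^n$ be finite and let $p=(p_w)_{w\in A}$ be a positive probability vector. Concatenating independent words with law $p$ gives a measure $\nu$ on $A^{\N}\subset\Sigma$ which is invariant and ergodic for $\sigma^n$. We call the $\sigma$-invariant measure $\mu=\frac1n\sum_{i=0}^{n-1}\sigma^i_*\nu$ the \emph{block measure} of $p$. For $f$ with summable variations,
\begin{equation}\label{block}
\int f\,d\mu=\frac1n\int S_nf\,d\nu,\qquad h(\mu)=-\frac1n\sum_{w\in A}p_w\log p_w.
\end{equation}
For the second formula, note that the measures $\sigma^i_*\nu$ are factors of one another under $\sigma^n$, so all have $\sigma^n$-entropy $-\sum p_w\log p_w$. Then use that entropy is affine and that $h(\mu,\sigma^n)=nh(\mu)$; see \cite[Chapters 4 and 8]{wa}. A block measure involves only finitely many symbols, so $\lambda(\mu)<\infty$.

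\subsection{Hausdorff dimension}
We denote $s$-dimensional Hausdorff measure by $\mathcal H^s$. The \emph{mass distribution principle} \cite[Section 4.1]{fa} states the following. If a finite Borel measure $\rho$ on $\R$ satisfies $\rho(E)>0$, and $\rho(U)\leq c|U|^s$ for some constant $c$ and all sufficiently short intervals $U$, then $\dim_HE\geq s$.

\section{Proof of the variational principle}\label{vp}
Fix $\phi\in\mathcal R$ and $\alpha\in(-\infty,\alpha_M)$. Put $\psi=\phi\circ\pi-\alpha$ and
\[
D:=\sup\left\{\frac{h(\mu)}{\lambda(\mu)}:\mu\text{ is a block measure and }\int\psi\,d\mu=0\right\}.
\]
We use the convention $\sup\emptyset=0$, although the proof of Proposition \ref{key} shows that this set is not empty. The following statement contains Theorem \ref{main}.

\begin{teo}\label{main'}
We have $b(\alpha)=D=F(\alpha)$.
\end{teo}

\subsection{The lower bounds}
By definition $D\leq F(\alpha)$.

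\begin{lema}\label{lower}
We have $D\leq b(\alpha)$. In particular $D$ is finite.
\end{lema}

\begin{proof}
Let $\mu$ be a block measure with $\int\psi\,d\mu=0$, and let $n$, $p$, $\nu$ be as in its definition. Write $h=h(\mu)$ and $\lambda=\lambda(\mu)$; we may assume $h>0$. Apply Birkhoff's theorem for $(\sigma^n,\nu)$ to the functions $S_n\psi$, $S_n\ell$ and $x\mapsto-\log p_{x|n}$. By \eqref{block} and Lemma \ref{distortion}, for $\nu$-almost every $x$,
\[
\frac{S_{kn}\psi(x)}{kn}\to0,\qquad\frac{-\log|I_{x|kn}|}{kn}\to\lambda,\qquad\frac{-\log\nu[x|kn]}{kn}\to h
\]
as $k\to\infty$. Since $\psi$ is bounded along the orbit of $x$, the first limit gives $\pi(x)\in J(\alpha)$.

Let $0<\epsilon<h$, $r=e^{-n(\lambda+\epsilon)}$ and $s=(h-\epsilon)/(\lambda+\epsilon)$. There are $k_0$ and a set $X\subset\pi^{-1}J(\alpha)$ with $\nu(X)>0$ such that
\[
|I_{x|kn}|\geq r^k\quad\text{and}\quad\nu[x|kn]\leq r^{ks}\qquad\text{for all }x\in X\text{ and }k\geq k_0.
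\]
An interval $U$ with $r^{k+1}\leq|U|<r^k$, where $k\geq k_0$, meets at most two of the intervals $I_{x|kn}$ with $x\in X$. Hence $\nu(X\cap\pi^{-1}U)\leq2r^{ks}\leq2r^{-s}|U|^s$. The mass distribution principle gives $b(\alpha)\geq s$, and we let $\epsilon\to0$.
\end{proof}

\subsection{The upper bounds}
Let $W_n$ be the set of words of length $n$ beginning with the symbol $1$. For $q\in\R$ and $w\in W_n$ define
\[
g_q=q\psi-D\ell,\qquad z_w(q)=\inf_{x\in[w1]}\exp S_ng_q(x).
\]
Both $S_n\psi$ and $S_n\ell$ are bounded on $[w1]$, so $z_w$ is a positive continuous function of $q$.

\begin{prop}\label{key}
There exists $q\in\R$ such that $\sum_{w\in W_n}z_w(q)\leq1$ for every $n\geq1$.
\end{prop}

\begin{proof}
For a finite non-empty set $A\subset W_n$ write $Z_A=\sum_{w\in A}z_w$. Call $A$ \emph{large} if $Z_A(q)\to\infty$ as $|q|\to\infty$.

\emph{Step 1: there is a large set.} Since $\alpha<\alpha_M$, there is $x\in\Sigma$ for which $S_n\psi(x)/n$ has a finite positive limit. By Lemma \ref{ends}, there are arbitrarily large $n$ such that the word $v=1x_1\cdots x_n$ satisfies $S_{n+1}\psi\geq1$ on $[v1]$. Fix such an $n\geq|\alpha|+1$. By \eqref{infinity} there is a symbol $j$ with $\psi\leq-1$ on $[j]$. As $\psi\leq|\alpha|$ everywhere, the word $u=1j\cdots j$ of length $n+1$ satisfies $S_{n+1}\psi\leq-1$ on $[u1]$. Therefore $z_u(q)+z_v(q)\geq ce^{|q|}$ for some $c>0$, and $\{u,v\}$ is large.

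\emph{Step 2: if $A\subset W_n$ is large, then $Z_A(q)\leq1$ for some $q$.} Let $\mu_q$ be the block measure of the vector $p_w=z_w(q)/Z_A(q)$, $w\in A$, and let $\nu_q$ be the associated $\sigma^n$-invariant measure. Every word of $A$ begins with $1$, so $\nu_q$-almost every point of $[w]$ lies in $[w1]$. By \eqref{block},
\[
\log Z_A(q)=-\sum_{w\in A}p_w\log p_w+\sum_{w\in A}p_w\log z_w(q)\leq nh(\mu_q)+\int S_ng_q\,d\nu_q,
\]
that is,
\begin{equation}\label{tilt}
\frac1n\log Z_A(q)\leq h(\mu_q)-D\lambda(\mu_q)+q\int\psi\,d\mu_q.
\end{equation}
Here $h(\mu_q)-D\lambda(\mu_q)\leq\frac1n\log\#A$, while the left side tends to infinity with $|q|$. So $\int\psi\,d\mu_q$ has the sign of $q$ when $|q|$ is big enough. This integral is continuous in $q$, because the $\nu_q$-measure of each cylinder is continuous in $q$ and $S_n\psi$ is continuous on the compact set $A^{\N}$. It therefore vanishes at some $q$. For this $q$ the definition of $D$ gives $h(\mu_q)\leq D\lambda(\mu_q)$, and \eqref{tilt} gives $Z_A(q)\leq1$.

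\emph{Step 3: one value of $q$ works for every $A$.} If $w$ and $w'$ begin with $1$, then $z_{ww'}\geq z_wz_{w'}$, directly from the definition. Let $A_k$ be the set of words in $W_{k!}$ whose symbols are all at most $k$. Given a finite set $A\subset W_n$, for all sufficiently big $k$ the set $A_k$ contains every concatenation of $k!/n$ words of $A$, and then
\begin{equation}\label{power}
Z_{A_k}\geq Z_A^{\,k!/n}.
\end{equation}
Taking $A=\{u,v\}$ shows that $A_k$ is eventually large, so Step 2 provides $q_k$ with $Z_{A_k}(q_k)\leq1$. By \eqref{power}, each fixed $A$ satisfies $Z_A(q_k)\leq1$ eventually. The case $A=\{u,v\}$ shows that $(q_k)$ is bounded. Any limit point $q$ of this sequence satisfies $Z_A(q)\leq1$ for all $n$ and all finite $A\subset W_n$.
\end{proof}

Fix $q$ as in Proposition \ref{key}. Write $g=g_q$, and put $a_w=z_{1w}(q)$ for every word $w$. The proposition and Lemma \ref{ends}(1), applied to $g$, give for all $m\geq1$ and $n\geq2$
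\begin{equation}\label{weights}
\sum_{|w|=n}a_w\leq1\qquad\text{and}\qquad\log a_{x|n}\geq S_{n-1}g(x)-C_m\quad\text{for }x\in G_{m,n}.
\end{equation}
Both upper bounds follow from \eqref{weights}.

\begin{lema}\label{cover}
We have $b(\alpha)\leq D$.
\end{lema}

\begin{proof}
Let $s>D$, and let $x$ code a point of $J(\alpha)$, so that $S_n\psi(x)=o(n)$. By Lemma \ref{ends}(2) there is $m$ such that $x\in G_{m,n}$ for infinitely many $n$. For these $n$, the inclusion $I_{x|n}\subset I_{x|(n-1)}$, Lemma \ref{distortion} and \eqref{weights} give
\begin{align*}
\log\frac{|I_{x|n}|^s}{a_{x|n}}&\leq-(s-D)S_{n-1}\ell(x)-qS_{n-1}\psi(x)+sC+C_m\\
&\leq-(s-D)\,n\log\xi+o(n).
\end{align*}
So $|I_{x|n}|^s\leq n^{-2}a_{x|n}$ for infinitely many $n$. Consequently, for every $k\geq2$, the intervals $I_w$ with $|w|\geq k$ and $|I_w|^s\leq|w|^{-2}a_w$ cover $J(\alpha)$. Their lengths are at most $\xi^{N-k}$, and by \eqref{weights} the $s$-th powers of their lengths sum to at most $\sum_{n\geq k}n^{-2}$. Hence $\mathcal H^s(J(\alpha))=0$.
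\end{proof}

\begin{lema}\label{entropy}
If $\mu$ is an invariant probability measure for which $\psi$ and $\ell$ are integrable, then $h(\mu)+\int g\,d\mu\leq0$.
\end{lema}

\begin{proof}
Let $c_w=a_w+|I_w|$, so that $\sum_{|w|=n}c_w\leq2$. Apply the inequality $\log t\leq t$ to $t=c_w/\mu[w]$ for each word with $\mu[w]>0$, multiply by $\mu[w]$ and sum. This gives
\[
H_n(\mu)\leq2-\int\log c_{x|n}\,d\mu(x).
\]
Let $B=\Sigma\setminus G_{m,n}$ and $f=|g|+|\ell|$. Off $B$ we use $c_w\geq a_w$ and \eqref{weights}. On $B$ we use $c_w\geq|I_w|$ and Lemma \ref{distortion}. In both cases
\[
-\log c_{x|n}\leq-S_{n-1}g(x)+\mathbf 1_B(x)\,S_nf(x)+C+C_m.
\]
By invariance $\mu(B)\leq2\mu\{x_1>m\}$, so for every $R>0$ and $i\geq0$,
\[
\int_Bf\circ\sigma^i\,d\mu\leq2R\,\mu\{x_1>m\}+\int_{\{f>R\}}f\,d\mu=:\epsilon(m,R).
\]
Thus $H_n(\mu)\leq-(n-1)\int g\,d\mu+n\,\epsilon(m,R)+2+C+C_m<\infty$. Dividing by $n$ and letting $n\to\infty$ gives $h(\mu)+\int g\,d\mu\leq\epsilon(m,R)$. Now let $m\to\infty$ and then $R\to\infty$.
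\end{proof}

If $\int\phi\,d\mu=\alpha$ and $\lambda(\mu)<\infty$, then $\psi$ and $\ell$ are integrable and $\int g\,d\mu=-D\lambda(\mu)$. Lemma \ref{entropy} gives $h(\mu)/\lambda(\mu)\leq D$, so $F(\alpha)\leq D$. Together with $D\leq F(\alpha)$ and Lemmas \ref{lower} and \ref{cover}, this proves Theorem \ref{main'}, and with it Theorem \ref{main}. \qed

\begin{rem}
The symbol $1$ and the sets $G_{m,n}$ are needed only because $V_1(\phi\circ\pi)$ may be infinite. This does happen in $\mathcal R$: for the Gauss map, take minus the product of the first two continued fraction digits. If the first variation is finite, one can use all words and put $a_w=\inf_{[w]}\exp S_{|w|}g$. Then $\log a_{x|n}\geq S_ng(x)-O(1)$ for every $x$, and the proof of Lemma \ref{entropy} reduces to the single line $H_n(\mu)\leq-n\int g\,d\mu+O(1)$.
\end{rem}

\begin{rem}
The proof also gives the dual formula
\[
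b(\alpha)=\min_{q\in\R}\ \sup_{\mu}\ \frac{h(\mu)+q\left(\int\phi\,d\mu-\alpha\right)}{\lambda(\mu)},
\]
where $\mu$ runs over the measures in $\mathcal M_T$ for which $\phi$ and $\log|T'|$ are integrable. Indeed, for every $q$ the supremum is at least $F(\alpha)$, and for the $q$ of Proposition \ref{key} it is at most $D$ by Lemma \ref{entropy}.
\end{rem}

\end{document}
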